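\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Vol}{{\rm Vol}}
\newcommand{\PSH}{{\rm PSH}}
\newcommand{\MA}{{\rm MA}}
\newcommand{\Amp}{{\rm Amp}}
\newcommand{\ddc}{dd^c}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[The uniqueness threshold]{The Uniqueness Threshold for Monge--Amp\`ere Mean Field Equations in Big Cohomology Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Complex Monge--Amp\`ere equations; mean field equations; uniqueness; big classes}
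\subjclass[2020]{32U15, 32W20, 32Q15}

\begin{abstract}
We determine, up to a constant factor, how small $\lambda>0$ must be to guarantee uniqueness for the equation $(\theta+\ddc\varphi)^n=e^{-\lambda\varphi}\mu$ in a big cohomology class. For any probability measure $\mu$, uniqueness holds when $\lambda\le 1/(9N)$, where $N$ is the largest exponential Orlicz norm, with respect to $\mu$, of a normalized $\theta$-psh function. We prove a matching converse for densities. For densities of $L^p$-norm at most $B$, the critical parameter has order $(1-1/p)/\log B$, and on Riemann surfaces we find its exact asymptotics. Every Orlicz space that lies in no $L^p$, $p>1$, contains a density with infinitely many solutions for all small $\lambda$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

K\"ahler--Einstein metrics of positive curvature, and their twisted and singular versions, are governed by complex Monge--Amp\`ere equations for which the maximum principle does not give uniqueness; see \cite{Ber13,BBGZ13,BBEGZ19}. In big cohomology classes, the existence theory is due to Darvas and Zhang \cite{DZ24}. When the twisting current is positive, uniqueness modulo automorphisms comes from the convexity of the Ding functional; see Berndtsson \cite{Bern15} and, for big classes, Li, Sun, Wang and Zhou \cite{LSWZ26}. This paper concerns general right-hand sides, for which no such convexity is available.

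\medskip
We first introduce the setting. Let $(X,\omega_X)$ be a connected compact K\"ahler manifold of dimension $n$, let $dV$ be a smooth volume form of total mass one, and let $\theta$ be a smooth closed real $(1,1)$-form whose class is big. We write $\MA(u)=(\theta+\ddc u)^n/\Vol(\theta)$ for the normalized non-pluripolar Monge--Amp\`ere measure, and $\cE(X,\theta)$ for the set of $\theta$-psh functions for which this measure has mass one. Given a finite measure $\mu$ and $\lambda>0$, the \emph{mean field equation} is
\begin{equation}\label{eq:MF}
\MA(\varphi)=e^{-\lambda\varphi}\mu,\qquad \varphi\in\cE(X,\theta).
\end{equation}
Multiplying $\mu$ by a constant only translates the solutions, so we take $\mu$ to be a probability measure. The twisted K\"ahler--Einstein equations of \cite{DZ24} correspond to $\mu=e^{\chi-\psi}dV$, with $\chi,\psi$ quasi-psh.

Dang, Zhang and Zhou \cite[Theorems 1.1 and 3.3]{DZZ26} proved that if $\mu=fdV$ with $f\in L^p$, $p>1$, then \eqref{eq:MF} has a unique solution for $\lambda<\lambda_0(X,\theta,p,\|f\|_p)$. For K\"ahler classes this is a theorem of Lu and Phung \cite[Theorem 1.1]{LP25}, who raised the problem of finding the critical value of $\lambda_0$. In both theorems $\lambda_0$ is produced by a stability estimate and is not explicit.

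We show that the critical value is governed by a single quantity. Set
\[
\cP=\{u\in\PSH(X,\theta):\sup\nolimits_Xu=0\},
\]
\[
N(\mu)=\inf\Big\{t>0:\int_Xe^{-u/t}d\mu\le2\ \text{ for all }u\in\cP\Big\}\in(0,+\infty].
\]
We abbreviate $N(f)=N(fdV)$. Our first result is the following.

\begin{theorem}\label{thm:unique}
Let $\mu$ be a probability measure on $X$ with $N(\mu)<\infty$. If
\[
0<\lambda\le\frac1{9N(\mu)},
\]
then \eqref{eq:MF} has exactly one solution, and this solution has minimal singularities.
\end{theorem}

The constant $9$ does not depend on $X$, on $\theta$, or on the dimension. The condition $N(\mu)<\infty$ says that the $\alpha$-invariant of $\mu$, in the sense of \cite{Ber13}, is positive. It holds for $L^p$ densities, so Theorem~\ref{thm:unique} contains the two theorems quoted above. It also holds for many singular measures, for instance for all Monge--Amp\`ere measures of H\"older continuous $\omega_X$-psh functions \cite{DNS10}.

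\medskip
Our second result shows that this range has the optimal order. Throughout the paper we put $\lambda_1=1/(2N(dV))$, which is positive by the Skoda--Tian theorem.

\begin{theorem}\label{thm:two}
There is a constant $C_0=C_0(X,\theta,dV)$ with the following property. Let $f\in L^1(dV)$ be a probability density and let
\[
\frac{C_0}{N(f)}<\lambda\le\lambda_1.
\]
Then there is a bounded probability density $g\le1+f$ such that \eqref{eq:MF} with $\mu=gdV$ has at least two solutions with minimal singularities. If $f$ is bounded, one can take $g=1-s+sf$ for some $s\in[0,1]$.
\end{theorem}

Every probability density $g\le1+f$ satisfies $N(g)\le2\max(N(f),N(dV))$. Hence, for \emph{every} $f$ with $N(f)$ large, the infimum of the parameters at which uniqueness fails for some $g\le1+f$ lies between $1/(18N(f))$ and $C_0/N(f)$. When $N(f)=\infty$, a single density violates uniqueness for all small parameters at once.

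\begin{theorem}\label{thm:infinite}
\leavevmode
\begin{enumerate}
\item[(i)] Let $f$ be a probability density with $N(f)=\infty$, such that $e^{-aV_\theta}f\in L^1(dV)$ for some $a>0$. Then there are $\lambda_2>0$ and a probability density $g\le1+f$ such that, for every $\lambda\in(0,\lambda_2]$, equation \eqref{eq:MF} with $\mu=gdV$ has infinitely many solutions with minimal singularities.
\item[(ii)] Let $w$ be a Young function whose Orlicz space $L^w(dV)$ is contained in no $L^p(dV)$, $p>1$. Then $L^w(dV)$ contains a probability density with infinitely many such solutions for every sufficiently small $\lambda>0$.
\end{enumerate}
\end{theorem}

Here $V_\theta$ is the largest nonpositive $\theta$-psh function. If the integrability assumption in (i) fails, then \eqref{eq:MF} with $\mu=fdV$ has no solution for any $\lambda>0$. Therefore $N(f)<\infty$ is \emph{necessary and sufficient} for every probability density $g\le1+f$ to have exactly one solution for all small $\lambda$. Part (ii) applies to $L^1(\log L)^p$ for every $p$. Thus the uniqueness theorem of \cite{DZZ26} does not extend to these spaces, although the stability and continuity estimates of that paper hold there when $p>n$.

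\medskip
We now return to $L^p$ densities. Let $1<p\le\infty$, let $q$ be the conjugate exponent, and let $B\ge1$. We denote by $\lambda_c(p,B)$ the supremum of all $\lambda_0$ such that \eqref{eq:MF} has exactly one solution whenever $0<\lambda<\lambda_0$ and $\mu=fdV$ is a probability measure with $\|f\|_p\le B$. This is the best constant in the uniqueness theorems of \cite{DZZ26,LP25} for $L^p$ densities. We also set
\[
\alpha(\theta)=\sup\Big\{a>0:\sup_{u\in\cP}\int_Xe^{a(V_\theta-u)}dV<\infty\Big\},
\]
which is Tian's invariant \cite{Tia87} when the class is K\"ahler.

\begin{theorem}\label{thm:Lp}
\leavevmode
\begin{enumerate}
\item[(i)] There is $C=C(X,\theta,dV)>1$ such that for all $p\in(1,\infty]$ and all $B\ge C$,
\[
\frac{1}{Cq\log B}\le\lambda_c(p,B)\le\frac{C}{q\log B}.
\]
The upper bound holds even if only smooth positive densities are allowed.
\item[(ii)] For every $p\in(1,\infty]$,
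\[
\frac{\alpha(\theta)}3\le\liminf_{B\to\infty}\ \lambda_c(p,B)\,q\log B\le3(n+1)^2\alpha(\theta).
\]
\item[(iii)] If $n=1$, then $\lambda_c(p,B)\,q\log B\to2\alpha(\theta)$ as $B\to\infty$.
\end{enumerate}
\end{theorem}

For $n\ge2$ we do not determine the exact asymptotic constant. In particular, we do not know whether $1/3$ can be replaced by $2$ in (ii).

The proof of Theorem~\ref{thm:unique} uses no stability estimate. Given two solutions $\varphi,\psi$, we follow the envelopes $P_\theta(b\varphi-(b-1)\psi)$ as $b$ runs from $1$ to $\infty$. They are all supersolutions of \eqref{eq:MF}, their suprema tend to $-\infty$, and at a suitable value of $b$ their total mass would be less than one. These envelopes come from \cite{DDL21}. Their use together with the mixed Monge--Amp\`ere inequality, and with a splitting of the mass into two halves as in \cite{Kol03}, is taken from the proof of \cite[Theorem 3.2]{DZZ26}, where it is credited to a lecture of C.~H.~Lu. For Theorem~\ref{thm:two} we show that the minimizer of the Ding functional must jump as $s$ varies. This is a first-order phase transition, as in the Curie--Weiss model.

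\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the tools from pluripotential theory. Theorem~\ref{thm:unique} is proved in Section~\ref{sec:unique}, Theorems~\ref{thm:two} and~\ref{thm:infinite} in Section~\ref{sec:nonunique}, and Theorem~\ref{thm:Lp} in Section~\ref{sec:Lp}.

\section{Preliminaries}\label{sec:prelim}

We use $\ddc=\frac{i}{2\pi}\partial\bar\partial$ and $\theta_u=\theta+\ddc u$. None of the theorems depends on this normalization. Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $(X,\theta,dV)$ and may change from line to line.

\subsection{Quasi-plurisubharmonic functions}

We refer to \cite{GZ17,BEGZ10} for background. The set $\cP$ is compact in $L^1(dV)$, and $u\le V_\theta+\sup_Xu$ for every $\theta$-psh function $u$. We say that $u$ has \emph{minimal singularities} if $u\ge V_\theta-M$ for some $M$. Such functions belong to $\cE(X,\theta)$ and are locally bounded on the ample locus $\Amp(\theta)$, a nonempty Zariski open set. Differences of $\theta$-psh functions are always evaluated on $\Amp(\theta)$. The sets
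\[
\cP_M=\{u\in\cP:u\ge V_\theta-M\}
\]
are compact.

Since the class is big, we can fix $\rho\in\cP$ and $\varepsilon>0$ with $\theta_\rho\ge\varepsilon\omega_X$ and $\theta_\rho\ge\varepsilon\theta$. Then
\begin{equation}\label{eq:rho}
\rho+\varepsilon u\in\PSH(X,\theta)\quad\text{for all }u\in\PSH(X,\theta)\cup\PSH(X,\omega_X).
\end{equation}
Hence every pluripolar set lies in the polar set of an element of $\cP$. Moreover, for each $x_0\in X$ there is $v_0\in\cP$ such that, in coordinates $z$ centered at $x_0$,
\begin{equation}\label{eq:pole}
v_0\le c\log|z|+C\quad\text{near }x_0.
\end{equation}
This shows that $N(\mu)>0$ and that $\alpha(\theta)<\infty$.

For a finite measure $\mu$ and $a>0$, put
\[
A_\mu(a)=\sup_{u\in\cP}\int_Xe^{-au}d\mu.
\]
If $\mu$ is a probability measure with $N(\mu)<\infty$, then $A_\mu(1/N(\mu))\le2$ by monotone convergence. Conversely, Jensen's inequality gives
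\begin{equation}\label{eq:AN}
A_\mu(a)\le A,\ \ A\ge2\quad\Longrightarrow\quad N(\mu)\le\frac{\log_2A}{a}.
\end{equation}

\subsection{Non-pluripolar products and energy}

We use the following known results. See \cite[Theorem A]{BEGZ10} for (a), \cite{DDL18,DDL25} for (b) and (c), and \cite{Din09}, \cite[Proposition 1.11]{BEGZ10} for (d).

\begin{proposition}\label{prop:facts}
Let $u,v\in\PSH(X,\theta)$.
\begin{enumerate}
\item[(a)] For each non-pluripolar probability measure $\nu$ there is a unique $S(\nu)\in\cE(X,\theta)\cap\cP$ with $\MA(S(\nu))=\nu$.
\item[(b)] (Domination principle.) If $u\in\cE(X,\theta)$ and $v\le u$ holds $\MA(u)$-almost everywhere, then $v\le u$.
\item[(c)] If $u\le v$, then $\mathbf 1_{\{u=v\}}\MA(u)\le\mathbf 1_{\{u=v\}}\MA(v)$.
\item[(d)] If $\MA(u)\ge F_1m$ and $\MA(v)\ge F_2m$ for a positive measure $m$, then for $0<t<1$,
\[
\MA(tu+(1-t)v)\ge\big(tF_1^{1/n}+(1-t)F_2^{1/n}\big)^nm\ge F_1^tF_2^{1-t}m.
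\]
\end{enumerate}
\end{proposition}

On potentials with minimal singularities, the Monge--Amp\`ere energy is determined by $E(V_\theta)=0$ and
\[
E(u)-E(v)=\frac1{(n+1)\Vol(\theta)}\sum_{j=0}^n\int_X(u-v)\,\theta_u^j\wedge\theta_v^{n-j}.
\]
It is upper semicontinuous for the $L^1$ topology, $E(u+t)=E(u)+t$ for $t\in\mathbb R$, and
\begin{align}
E(u)-E(v)&\ge\int_X(u-v)\,\MA(u),\label{eq:E1}\\
E(u)-E(v)&\ge\frac1{n+1}\int_X(u-v)\,\MA(v)\quad\text{if }u\ge v;\label{eq:E2}
\end{align}
see \cite{BEGZ10,BBGZ13}.

\subsection{Envelopes}

Let $\varphi\in\cE(X,\theta)$, let $\psi$ have minimal singularities, and let $b\ge1$. We denote by
\[
u_b=P_\theta(b\varphi-(b-1)\psi)
\]
the largest $\theta$-psh function lying below $b\varphi-(b-1)\psi$, and by $\cC$ the contact set where the two are equal. By \cite[Section 4]{DDL21} and \cite{DDL25}, the function $u_b$ exists, it belongs to $\cE(X,\theta)$, and $\MA(u_b)$ is carried by $\cC$. The function $b^{-1}u_b+(1-b^{-1})\psi$ lies below $\varphi$ and equals $\varphi$ on $\cC$. So Proposition~\ref{prop:facts}(c) gives
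\begin{equation}\label{eq:contact}
\mathbf 1_\cC\,\MA\big(b^{-1}u_b+(1-b^{-1})\psi\big)\le\mathbf 1_\cC\,\MA(\varphi),
\end{equation}
and by multilinearity,
\begin{equation}\label{eq:contact2}
\MA(u_b)\le b^n\mathbf 1_\cC\,\MA(\varphi).
\end{equation}

\begin{lemma}\label{lem:amplify}
Let $\varphi\in\cE(X,\theta)$, $b>1$ and $s\ge0$. If $\MA(\varphi)(\{\varphi<V_\theta-s\})<b^{-n}$, then there is $w\in\cP$ with
\[
w\le V_\theta+b(\varphi-V_\theta+s).
\]
\end{lemma}

\begin{proof}
Take $\psi=V_\theta$ above. By \eqref{eq:contact2} we have $\MA(\varphi)(\cC)\ge b^{-n}$. So $\cC\cap\Amp(\theta)$ contains a point $x$ with $\varphi(x)\ge V_\theta(x)-s$. Then $\sup_Xu_b\ge(u_b-V_\theta)(x)\ge-bs$, and $w=u_b-\sup_Xu_b$ has the required property.
\end{proof}

The next estimate is a special case, with an explicit constant, of the uniform estimate of Guedj and Lu \cite{GL21}. We include a short proof.

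\begin{proposition}\label{prop:Linfty}
Let $\nu$ be a probability measure such that $\nu(v<-t)\le(K/t)^{2n}$ for all $v\in\cP$ and $t>0$. Then $\nu$ is non-pluripolar and $S(\nu)\in\cP_{6K}$.
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{eq:rho}. Put $\varphi=S(\nu)$ and $s_k=6K(1-2^{-k})$. We claim that $\nu(\varphi<V_\theta-s_k)<4^{-nk}$ for all $k\ge1$. For $k=1$ this holds because $\nu(\varphi<-3K)\le9^{-n}$. If it holds for $k$, Lemma~\ref{lem:amplify} with $b=4^k$ and $s=s_k$ gives $w\in\cP$ such that $w<-3K2^k$ on $\{\varphi<V_\theta-s_{k+1}\}$. This set therefore has measure at most $9^{-n}4^{-nk}<4^{-n(k+1)}$, which proves the claim. Hence $\varphi\ge V_\theta-6K$ holds $\nu$-almost everywhere, and the domination principle concludes.
\end{proof}

\subsection{The Ding functional}

Let $\lambda>0$, and let $\mu$ be a nonzero non-pluripolar measure with $\int_Xe^{-\lambda V_\theta}d\mu<\infty$. For $u$ with minimal singularities, set
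\[
\cG(u)=E(u)+\frac1\lambda\log\int_Xe^{-\lambda u}d\mu,\qquad
T(u)=S\bigg(\frac{e^{-\lambda u}\mu}{\int_Xe^{-\lambda u}d\mu}\bigg).
\]
The functional $\cG$ is minus the Ding functional, and it is invariant under adding constants to $u$. The map $u\mapsto u+\lambda^{-1}\log\int_Xe^{-\lambda u}d\mu$ is a bijection from the fixed points of $T$ onto the solutions of \eqref{eq:MF} with minimal singularities. The map $T$ is a version of the Ricci iteration, and the monotonicity below is well known in that context \cite{Rub08,Ber13,BBEGZ19}.

\begin{lemma}\label{lem:iteration}
\leavevmode
\begin{enumerate}
\item[(a)] The function $u\mapsto\int_Xe^{-\lambda u}d\mu$ is continuous on each $\cP_M$.
\item[(b)] If $u\in\cP$ and $T(u)$ have minimal singularities, then $\cG(T(u))\ge\cG(u)$, with equality only if $T(u)=u$.
\item[(c)] If $T(\cP_M)\subset\cP_M$, then $\cG$ attains its maximum on $\cP_M$, and every maximizer is a fixed point of $T$.
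\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we use an argument of Cegrell \cite{Ceg98}. Let $u_j\to u$ in $\cP_M$, and put $m=e^{-\lambda V_\theta}\mu$. Recall that any sequence of $\theta$-psh functions converging to $u$ in $L^1(dV)$ has upper limit $u$ outside a pluripolar set. Since $|u_j-u|\le M$, we get $\int_X(u_j-u)_+dm\to0$. By Mazur's lemma, any weak cluster point of $u_j-u$ in $L^2(m)$ is an $m$-a.e.\ limit of convex combinations of tails of this sequence. The same fact shows that it is zero. So $\int_X(u_j-u)\,dm\to0$. Thus $u_j-u\to0$ in $L^1(m)$, and (a) follows.

For (b), put $w=T(u)$ and $\nu=\MA(w)$. Then $\cG(w)-\cG(u)$ equals
\[
\Big[E(w)-E(u)-\int_X(w-u)\,d\nu\Big]+\Big[\int_X(w-u)\,d\nu+\frac1\lambda\log\int_Xe^{-\lambda(w-u)}d\nu\Big].
\]
Both brackets are nonnegative, by \eqref{eq:E1} and Jensen's inequality. If both vanish, then $w-u$ equals a constant $t$ almost everywhere for $\nu$, and $E(w)=E(u+t)$. The domination principle gives $u+t\le w$. By \eqref{eq:E2} we then have $w=u+t$ almost everywhere for $\MA(u)$, so $w\le u+t$ by domination again. The normalization forces $t=0$.

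Finally, $\cG$ is upper semicontinuous on the compact set $\cP_M$ by (a), so (c) follows from (b).
\end{proof}

\begin{proposition}\label{prop:exist}
Let $\mu$ be a probability measure with $A_\mu(a)\le A$, and let $0<\lambda\le a/2$. Then all solutions of \eqref{eq:MF} have minimal singularities. Moreover, there is $M=M(n,a,A)$ such that the supremum of $\cG$ over all potentials with minimal singularities is attained on $\cP_M$, and every maximizer in $\cP_M$ is a fixed point of $T$. In particular, \eqref{eq:MF} has a solution.
\end{proposition}

\begin{proof}
For $u,v\in\cP$ we have $\int_Xe^{-\lambda u}d\mu\ge1$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\int_Xe^{-av/2}e^{-\lambda u}d\mu\le A.
\end{equation}
Hence $T(u)$ is defined for every $u\in\cP$, and $\MA(T(u))(\{v<-t\})\le Ae^{-at/2}$. By Proposition~\ref{prop:Linfty}, $T(\cP)\subset\cP_M$ for some $M=M(n,a,A)$. If $\varphi$ is a solution, then $\varphi-\sup_X\varphi$ is fixed by $T$, so it lies in $\cP_M$. The remaining assertions follow from Lemma~\ref{lem:iteration}(b) and (c).
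\end{proof}

\section{Uniqueness below the threshold}\label{sec:unique}

It is convenient to absorb the factor $e^{-\lambda V_\theta}$ into the measure. The following inequality is the main step.

\begin{proposition}\label{prop:core}
Let $m$ be a non-pluripolar probability measure, let $0<\lambda<a$, and assume that
\begin{equation}\label{eq:rel}
\int_Xe^{a(V_\theta-u)}dm\le A\quad\text{for all }u\in\cP.
\end{equation}
Suppose that the equation $\MA(\varphi)=e^{\lambda(V_\theta-\varphi)}m$ has two distinct solutions with minimal singularities. Then, with $\kappa=\lambda/a$,
\begin{equation}\label{eq:core}
y^\kappa\le\tfrac12(2A)^\kappa+Ay\qquad\text{for all }y\in(0,1].
\end{equation}
\end{proposition}

\begin{proof}
Let $\varphi\ne\psi$ be two such solutions, and put $h=\varphi-\psi$, a bounded function. Since $m$ and $e^{\lambda(V_\theta-\varphi)}m$ both have mass one, we have $\sup_X\varphi\ge0$. Likewise $\sup_X\psi\ge0$.

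If $h=0$ almost everywhere for $m$, then $\MA(\varphi)=\MA(\psi)$, so $h$ is constant and therefore zero. This is excluded. As $\int_Xe^{-\lambda h}\MA(\psi)=1$, both $\{h<0\}$ and $\{h>0\}$ have positive $m$-measure. After exchanging $\varphi$ and $\psi$ if needed, the set $G=\{h<0\}$ satisfies
\[
0<m(G)\le\tfrac12.
\]
For $b\ge1$, let $u_b=P_\theta(b\varphi-(b-1)\psi)=P_\theta(\psi+bh)$, and let $\cC$ be its contact set.

\smallskip
\emph{Step 1: each $u_b$ is a supersolution.} We claim that
\begin{equation}\label{eq:super}
\MA(u_b)\le\mathbf 1_\cC\,e^{\lambda(V_\theta-u_b)}m.
\end{equation}
This is clear for $b=1$. For $b>1$, \eqref{eq:contact2} shows that $\MA(u_b)=Fm$, with $F=0$ outside $\cC$. By \eqref{eq:contact} and Proposition~\ref{prop:facts}(d),
\[
F^{1/b}\,e^{\lambda(1-1/b)(V_\theta-\psi)}\le e^{\lambda(V_\theta-\varphi)}\quad m\text{-a.e.\ on }\cC.
\]
Raising this to the power $b$, and using $u_b=b\varphi-(b-1)\psi$ on $\cC$, we get \eqref{eq:super}.

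\smallskip
\emph{Step 2: the choice of $b$.} The function $s(b)=\sup_Xu_b$ is Lipschitz, because $|u_b-u_{b'}|\le|b-b'|\sup|h|$. Also $s(1)\ge0$. By \eqref{eq:rel},
\[
\int_Ge^{a(V_\theta-\psi)}e^{-abh}\,dm\le\int_Xe^{a(V_\theta-u_b)}dm\le Ae^{-as(b)}.
\]
The left-hand side tends to $+\infty$ with $b$, so $s(b)\to-\infty$. Given $y\in(0,1]$, we can therefore choose $b\ge1$ such that $s=s(b)$ satisfies $e^{as}=y$.

\smallskip
\emph{Step 3: the total mass.} On $G$, H\"older's inequality gives
\[
\int_Ge^{\lambda(V_\theta-u_b)}dm\le m(G)^{1-\kappa}(A/y)^\kappa\le\tfrac12(2A)^\kappa y^{-\kappa}.
\]
On $\cC\setminus G$ we have $\psi\le\psi+bh=u_b\le V_\theta+s$, and hence
\[
e^{\lambda(V_\theta-u_b)}=y^{-\kappa}e^{\lambda(V_\theta+s-u_b)}\le y^{-\kappa}e^{a(V_\theta+s-\psi)}=y^{1-\kappa}e^{a(V_\theta-\psi)}.
\]
Since $\sup_X\psi\ge0$, the integral of the last function is at most $Ay^{1-\kappa}$. As $\MA(u_b)$ has mass one, \eqref{eq:super} yields
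\[
1\le\tfrac12(2A)^\kappa y^{-\kappa}+Ay^{1-\kappa},
\]
which is \eqref{eq:core}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Put $a=1/N(\mu)$, so that $A_\mu(a)\le2$ and $\kappa=\lambda/a\le1/9$. By Proposition~\ref{prop:exist}, solutions exist and have minimal singularities. Let
\begin{equation}\label{eq:m}
m=Z^{-1}e^{-\lambda V_\theta}\mu,\qquad Z=\int_Xe^{-\lambda V_\theta}d\mu\ge1.
\end{equation}
Up to a translation of the unknown, \eqref{eq:MF} is the equation of Proposition~\ref{prop:core}. Since $(a-\lambda)V_\theta\le0$, condition \eqref{eq:rel} holds with $A=2$. If there were two solutions, \eqref{eq:core} with $y=1/32$ would give
\[
0.68<2^{-5/9}\le y^\kappa\le\tfrac12\,4^\kappa+\tfrac1{16}\le2^{-7/9}+\tfrac1{16}<0.65,
\]
a contradiction.
\end{proof}

\section{Non-uniqueness above the threshold}\label{sec:nonunique}

\subsection{Two solutions}

If the solution is unique along a segment of measures, then it is a maximizer of $\cG$ that moves continuously. It must therefore share its mass between the two endpoints in every proportion.

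\begin{lemma}\label{lem:share}
Let $\mu_0,\mu_1$ be probability measures with bounded densities, and let $0<\lambda\le\lambda_1$. Assume that for each $s\in[0,1]$, equation \eqref{eq:MF} with $\mu=\mu_s:=(1-s)\mu_0+s\mu_1$ has only one solution. Then for every $\delta\in(0,1)$ there is $\psi\in\cP$ with minimal singularities such that
\[
\nu:=\MA(\psi)=(1-\delta)\nu_0+\delta\nu_1,\qquad\text{where }\ \nu_i=\frac{e^{-\lambda\psi}\mu_i}{\int_Xe^{-\lambda\psi}d\mu_i},
\]
and such that, for all $u$ with minimal singularities,
\begin{equation}\label{eq:MT}
\frac1\lambda\log\int_Xe^{\lambda(\psi-u)}d\nu\le E(\psi)-E(u).
\end{equation}
\end{lemma}

\begin{proof}
The numbers $A_{\mu_s}(2\lambda_1)$ are bounded uniformly in $s$, so Proposition~\ref{prop:exist} applies with a single $M$. By assumption, the functional $\cG_s$ attached to $\mu_s$ has a unique maximizer $\psi_s$ in $\cP_M$. The function $(s,u)\mapsto\cG_s(u)$ is upper semicontinuous on $[0,1]\times\cP_M$ and continuous in $s$. Hence, if $s_j\to s$, every cluster point of $\psi_{s_j}$ maximizes $\cG_s$. So $s\mapsto\psi_s$ is continuous. By Lemma~\ref{lem:iteration}(a), so is
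\[
s\longmapsto\frac{s\int_Xe^{-\lambda\psi_s}d\mu_1}{\int_Xe^{-\lambda\psi_s}d\mu_s}.
\]
This function equals $0$ at $s=0$ and $1$ at $s=1$. Choose $s$ where it equals $\delta$, and put $\psi=\psi_s$. The formula for $\MA(\psi)$ says that $\psi$ is a fixed point of $T$, and \eqref{eq:MT} says that $\cG_s(u)\le\cG_s(\psi)$.
\end{proof}

We now show that such a measure $\nu$ has exponential tails at a rate comparable to $\lambda$.

\begin{proposition}\label{prop:tail}
In Lemma~\ref{lem:share}, take $\mu_0=dV$ and $\delta=2^{-n-1}$. There is $C_1=C_1(X,\theta,dV)$ such that for all $v\in\cP$ and $t\in\mathbb R$,
\[
\nu(v\le V_\theta-t)\le\exp\Big(-\frac{\lambda(t-C_1)}{3(n+1)}\Big).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:CS} we have $\int_Xe^{-\lambda_1v}d\nu_0\le2$ for $v\in\cP$. Jensen's inequality then gives
\begin{equation}\label{eq:mean}
\int_Xv\,d\nu_0\ge-C_2\quad\text{for all }v\in\cP,\qquad C_2=\frac{\log2}{\lambda_1}.
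\end{equation}
Put $s=C_2/\delta$. By Chebyshev's inequality,
\[
\nu(\psi<V_\theta-s)\le(1-\delta)\delta+\delta<2^{-n}.
\]
So Lemma~\ref{lem:amplify} with $b=2$ gives $w\in\cP$ with $w\le2\psi-V_\theta+2s$.

Let $C_1=2s+2C_2$. We may assume $t\ge C_1$. Put $r=t/2-s$ and
\[
u=\max\Big(\frac{v+w}2,\ \psi-r\Big),
\]
which is $\theta$-psh with minimal singularities. Since $(v+w)/2\le\psi+s+(v-V_\theta)/2$, we have $u=\psi-r$ on $\{v\le V_\theta-t\}$. Thus \eqref{eq:MT} gives
\[
\frac1\lambda\log\nu(v\le V_\theta-t)\le E(\psi-r)-E(u).
\]
On the other hand, by \eqref{eq:E2}, \eqref{eq:mean} and $\psi\le0$,
\[
E(u)-E(\psi-r)\ge\frac{1-\delta}{n+1}\int_X(u-\psi+r)\,d\nu_0\ge\frac{1-\delta}{n+1}(r-C_2)=\frac{1-\delta}{2(n+1)}(t-C_1).
\]
As $(1-\delta)/2\ge1/3$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Assume first that $f$ is bounded, and that the solution is unique for each of the densities $1-s+sf$. We show that $N(f)\le C/\lambda$. Let $\psi,\nu,\nu_1$ be as in Proposition~\ref{prop:tail}, with $\mu_1=fdV$.

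Given $u\in\cP$, the function $v=\rho+\varepsilon u-\sup_X(\rho+\varepsilon u)$ lies in $\cP$ by \eqref{eq:rho}. We have
\[
\sup_X(\rho+\varepsilon u)\ge\int_X(\rho+\varepsilon u)\,dV\ge-C,
\]
so $v\le V_\theta+\varepsilon u+C$. Since $\nu_1\le2^{n+1}\nu$ and $\lambda\le\lambda_1$, Proposition~\ref{prop:tail} gives
\begin{equation}\label{eq:tail1}
\nu_1(u\le-t)\le Ce^{-c\lambda t}\quad\text{for all }u\in\cP,\ t\ge0.
\end{equation}
Taking $u=\psi$, we get $\int_X\lambda\psi\,d\nu_1\ge-C$. By Jensen's inequality,
\[
fdV=\frac{e^{\lambda\psi}\nu_1}{\int_Xe^{\lambda\psi}d\nu_1}\le e^C\nu_1.
\]
So \eqref{eq:tail1} also holds for $fdV$, with a larger constant. This gives $A_{fdV}(c\lambda/2)\le C$, and \eqref{eq:AN} yields $N(f)\le C_0/\lambda$ with $C_0=C_0(X,\theta,dV)$. The theorem follows for bounded $f$. The solutions have minimal singularities by Proposition~\ref{prop:exist}.

For general $f$, let $f_k=\min(f,k)+c_k$, where the constant $c_k\in[0,1]$ makes $f_k$ a probability density. By monotone convergence, $\liminf_kN(f_k)\ge N(f)$. So $C_0/N(f_k)<\lambda$ for large $k$, and the bounded case applies to $f_k$. The resulting density satisfies $1-s+sf_k\le1+f$.
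\end{proof}

\subsection{Infinitely many solutions}

We construct a measure for which $\cG$ is unbounded above, while $T$ preserves arbitrarily large sets $\cP_M$.

\begin{proof}[Proof of Theorem~\ref{thm:infinite}(i)]
Put
\[
\lambda_2=\min(\lambda_1,a/2),\qquad H=\int_Xe^{-2\lambda_2V_\theta}fdV<\infty,\qquad a_j=\lambda_2/j.
\]

\emph{Step 1: construction of the measure.} We define inductively measures $\mu_j\le2^{-j}fdV$ with bounded densities, for $j\ge1$, and numbers $M_j$, for $j\ge0$. Write $\sigma_j=dV+\mu_1+\dots+\mu_j$.

Suppose that $\sigma_j$ is known. Its density is bounded, so by the Cauchy--Schwarz inequality there is $K_j$ such that
\begin{equation}\label{eq:Kj}
\int_{\{v<-t\}}e^{-\lambda_2u}d\sigma_j\le K_jt^{-2n}\quad\text{for all }u,v\in\cP,\ t>0.
\end{equation}
Choose $M_j\ge6(K_j+1)^{1/(2n)}$, with $M_j\ge M_{j-1}+1$ if $j\ge1$.

Suppose now that $M_{j-1}$ is known. Choose $\eta_j\in(0,2^{-j})$ so small that
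\begin{equation}\label{eq:eta}
e^{\lambda_2M_{j-1}}\big(H\eta_je^{-a_jt}\big)^{1/2}\le2^{-j}t^{-2n}\quad\text{for all }t>0.
\end{equation}
Let $\tau_k=\min(f,k)dV$. The numbers $A_{\tau_k}(a_j)$ are finite, and they tend to $\infty$ with $k$ because $N(f)=\infty$. Fix $k$ with $A_{\tau_k}(a_j)\ge j/\eta_j$, and set
\[
\mu_j=\frac{\eta_j}{A_{\tau_k}(a_j)}\,\tau_k.
\]
Then $A_{\mu_j}(a_j)=\eta_j$ and $\mu_j(X)\le\eta_j^2/j$. By the Cauchy--Schwarz inequality, $A_{\mu_j}(2a_j)\ge j$.

Let $\sigma=dV+\sum_j\mu_j$, and define $g$ by $gdV=\sigma/\sigma(X)$. Then $g\le1+f$. Since $a_j\to0$, we also have
\begin{equation}\label{eq:Ainf}
A_\sigma(a')=\infty\quad\text{for every }a'>0.
\end{equation}
Fix $\lambda\in(0,\lambda_2]$, and let $T$ and $\cG$ be attached to $\sigma$ and $\lambda$. It suffices to show that $T$ has infinitely many fixed points with minimal singularities.

\smallskip
\emph{Step 2: $T$ preserves each $\cP_{M_j}$.} Let $u\in\cP_{M_j}$, $v\in\cP$ and $t>0$. For $i>j$, the Cauchy--Schwarz inequality and \eqref{eq:eta} give
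\[
\int_{\{v<-t\}}e^{-\lambda u}d\mu_i\le e^{\lambda_2M_j}\big(H\,\mu_i(v<-t)\big)^{1/2}\le2^{-i}t^{-2n}.
\]
Adding \eqref{eq:Kj} and using $\int_Xe^{-\lambda u}d\sigma\ge1$, we obtain
\[
\MA(T(u))(\{v<-t\})\le(K_j+1)t^{-2n}.
\]
So $T(u)\in\cP_{M_j}$ by Proposition~\ref{prop:Linfty}. By Lemma~\ref{lem:iteration}(c), $T$ has a fixed point $u_j$ with $\cG(u_j)=\max_{\cP_{M_j}}\cG<\infty$.

\smallskip
\emph{Step 3: $\cG(u_j)\to\infty$.} The sequence $\cG(u_j)$ is nondecreasing and $M_j\to\infty$. If the claim fails, then $\cG\le C'$ on all potentials with minimal singularities, for some $C'$. The function $\varphi_0=S(dV)$ has minimal singularities by Proposition~\ref{prop:Linfty}. For $v\in\cP$ and $t>0$, let $u=\max(v,\varphi_0-t)$. Then $u\le-t$ on $\{v\le-t\}$, and \eqref{eq:E2} gives
\[
E(u)\ge E(\varphi_0)-t+\frac1{n+1}\int_X(v+t)\,dV.
\]
Hence
\[
C'\ge\cG(u)\ge\frac t{n+1}-C+\frac1\lambda\log\sigma(v\le-t).
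\]
Thus $\sigma(v\le-t)$ decays exponentially in $t$, uniformly in $v\in\cP$. This contradicts \eqref{eq:Ainf}. So infinitely many of the $u_j$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}(ii)]
For no $p>1$ do we have $w(t)\ge t^p$ for all large $t$. So there are $t_j\ge2^{j^2}$ with $w(t_j)\le t_j^{1+1/j}$. Fix $x_0\in\Amp(\theta)$ and $v_0$ as in \eqref{eq:pole}. For large $j$, let $B_j\Subset\Amp(\theta)$ be the coordinate ball centered at $x_0$ with $dV$-volume $t_j^{-1-2/j}$, and put $f_0=\sup_jt_j\mathbf 1_{B_j}$. Then
\[
\int_Xw(f_0)\,dV\le\sum_jt_j^{-1/j}<\infty.
\]
The radius of $B_j$ is at most $Ct_j^{-1/(2n)}$. So for every $a>0$,
\[
\int_Xe^{-av_0}f_0\,dV\ge e^{-Ca}\,t_j^{\frac{ac}{2n}-\frac2j}\longrightarrow\infty.
\]
Hence $f=f_0/\int_Xf_0dV$ lies in $L^w(dV)$ and satisfies $N(f)=\infty$. As $V_\theta$ is bounded on the support of $f$, part (i) applies. It gives a density $g\le1+f$, which lies in $L^w(dV)$.
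\end{proof}

\section{The critical value for \texorpdfstring{$L^p$}{Lp} densities}\label{sec:Lp}

In this section we prove Theorem~\ref{thm:Lp}. If $f$ is a probability density with $\|f\|_p\le B$, then H\"older's inequality gives
\begin{equation}\label{eq:holder}
A_{fdV}(2\lambda_1/q)\le2B.
\end{equation}
So for $\lambda\le\lambda_1/q$, solutions exist and have minimal singularities. We will also use that $\|f\|_p\le\|f\|_\infty^{1/q}$, and that the probability densities with $\|f\|_p\le B$ form a convex set containing the constant $1$.

\begin{proof}[Proof of (i)]
By \eqref{eq:holder} and \eqref{eq:AN}, we have $N(f)\le qN(dV)\log_2(2B)$. Theorem~\ref{thm:unique} gives, for all $B\ge1$,
\[
\lambda_c(p,B)\ge\frac1{9N(dV)\,q\log_2(2B)}.
\]

For the upper bound, fix $x_0$ and $v_0$ as in \eqref{eq:pole}. For small $r$, let $f_r\le C_3r^{-2n}$ be a smooth probability density supported in $\{|z|<r\}$, with $C_3$ independent of $r$. Choose $r$ so that $C_3r^{-2n}=B^q$. For $B\ge C$ we then have $\|f_r\|_p\le B$, and $v_0\le-cq\log B$ on the support of $f_r$. The density $f=(1+f_r)/2$ is smooth and positive, and
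\[
2\ge\int_Xe^{-v_0/N(f)}fdV\ge\tfrac12\exp\Big(\frac{cq\log B}{N(f)}\Big).
\]
Hence $N(f)\ge cq\log B/\log4$. For $B\ge C$, Theorem~\ref{thm:two} applies with $\lambda=2C_0/N(f)$. It gives a smooth positive density $1-s+sf$, of $L^p$-norm at most $B$, with two solutions.
\end{proof}

\begin{proof}[Proof of (ii)]
Fix $a<\alpha(\theta)$. By H\"older's inequality, there is $C_a\ge1$ such that
\[
\int_Xe^{a(V_\theta-u)}e^{-q\lambda V_\theta}dV\le C_a
\]
for all $u\in\cP$ and all sufficiently small $\lambda$. If $\|f\|_p\le B$, the measure $m$ of \eqref{eq:m} therefore satisfies \eqref{eq:rel} with exponent $a/q$ and $A=C_aB$. Suppose that there are two solutions for some $\lambda\le a/(3q\log A)$. Then $\kappa=q\lambda/a$ satisfies $\kappa\log A\le1/3$, and \eqref{eq:core} with $y=1/(100A)$ gives
\[
100^{-\kappa}e^{-1/3}\le2^{\kappa-1}e^{1/3}+\tfrac1{100}.
\]
Since $e^{-1/3}>0.716$ and $\frac12e^{1/3}<0.698$, this is false when $\kappa$ is small. So $\lambda_c(p,B)\ge a/(3q\log(C_aB))$ for large $B$. Letting $a\to\alpha(\theta)$ gives the lower bound.

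Now fix $a>\alpha(\theta)$. By the definition of $\alpha(\theta)$, there are $t_j\to\infty$ and $v_j\in\cP$ such that the set $\{v_j\le V_\theta-t_j\}$ has volume at least $e^{-at_j}$. Let $\mu_1$ be the normalized restriction of $dV$ to this set. Its density has $L^p$-norm at most $B_j=e^{at_j/q}$. If $\lambda<\min(\lambda_c(p,B_j),\lambda_1)$, then Proposition~\ref{prop:tail} applies and gives
\[
2^{-n-1}\le\nu(v_j\le V_\theta-t_j)\le\exp\Big(-\frac{\lambda(t_j-C_1)}{3(n+1)}\Big).
\]
So $\lambda(t_j-C_1)\le3(n+1)^2\log2$. It follows that $\lambda_c(p,B_j)\,t_j\le3(n+1)^2$ for large $j$. As $at_j=q\log B_j$, the upper bound follows by letting $a\to\alpha(\theta)$.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $n=1$. Multiplying $\theta$ by a constant divides $\lambda_c$ and $\alpha(\theta)$ by that constant, so we may assume $\int_X\theta=1$. Potentials with minimal singularities are bounded, and for them $\MA(u)=\theta+\ddc u$. Let $G_x\in\cP$ solve $\theta+\ddc G_x=\delta_x$. Then
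\[
|G_x(y)-\log d(x,y)^2|\le C.
\]
Every $u\in\cP$ is an average of the $G_x$, up to a uniformly bounded constant. Hence $\alpha(\theta)=1$, by Jensen's inequality.

\smallskip
\emph{Lower bound.} Fix $a<1/q$. If $\|f\|_p\le B$, then $A_{fdV}(a)\le A:=C_aB$ by H\"older's inequality. Put $L=a^{-1}\log A$, and assume that
\[
\lambda<\frac{2a}{\log A+16}.
\]
Then $\lambda L\le2$ and $\lambda\le a/2$. Let $\varphi_0,\varphi_1\in\cP$ be fixed points of $T$, and put $h=\varphi_1-\varphi_0$. For $t\in[0,1]$, let $\nu_t$ be the probability measure proportional to $e^{-\lambda(\varphi_0+th)}fdV$.

For $v\in\cP$, H\"older's inequality gives $\int_Xe^{-(a-\lambda)v}d\nu_t\le A$. Using $x_+^2\le2e^{\beta x}/\beta^2$ with $\beta=a-\lambda$, we get
\[
\int_X(-v-L)_+^2\,d\nu_t\le\frac{2e^{\lambda L}}{(a-\lambda)^2}\le\frac{64}{a^2}.
\]
Since $|v+L/2|\le L/2+(-v-L)_+$, the standard deviation of $v$ under $\nu_t$ is at most $L/2+8/a$. That of $h$ is at most $\frac12\osc h$. Therefore
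\[
\Big|\frac d{dt}\int_Xv\,d\nu_t\Big|=\lambda\,|{\rm Cov}_{\nu_t}(v,h)|\le\frac\lambda2\Big(\frac L2+\frac8a\Big)\osc h.
\]
Green's formula reads $h(x)-h(y)=\int_X(G_x-G_y)\,d(\nu_1-\nu_0)$. Applying the last bound to $G_x$ and $G_y$, we obtain
\[
\osc h\le\lambda\Big(\frac L2+\frac8a\Big)\osc h.
\]
The factor on the right is less than one. So $h$ is constant, and $\varphi_0=\varphi_1$. Letting $B\to\infty$ and then $a\to1/q$, we get $\liminf\lambda_c(p,B)\,q\log B\ge2$.

\smallskip
\emph{Upper bound.} Let $\mu_0,\mu_1$ be the normalized restrictions of $dV$ to the discs of radius $r$ around two fixed distinct points. Their densities are at most $Cr^{-2}$, and we choose $r$ so that $Cr^{-2}=B^q$. Let $\lambda<\min(\lambda_c(p,B),\lambda_1)$, and apply Lemma~\ref{lem:share} with $\delta=1/2$. The function
\[
k(y)=\int_XG_x(y)\,d(\nu_0-\nu_1)(x)
\]
is bounded and satisfies $\ddc k=\nu_0-\nu_1$. Put $\bar k=\int_Xk\,d\nu$ and $D=\frac12\int_Xk\,d(\nu_1-\nu_0)$. We have $G_x(y)\le\log r^2+C$ when $x,y$ lie in the same disc, and $G_x(y)\ge-C$ when they lie in different discs. Hence $D\ge q\log B-C$.

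For $|t|\le1/2$, the function $u=\psi+tk$ is $\theta$-psh, and $E(u)-E(\psi)=t\bar k-t^2D$. Jensen's inequality, applied to $\nu_0$ and $\nu_1$ separately, gives
\[
\frac1\lambda\log\int_Xe^{-\lambda tk}d\nu\ge-t\bar k+\frac1\lambda\log\cosh(\lambda tD).
\]
By \eqref{eq:MT}, it follows that $\lambda^{-1}\log\cosh(\lambda tD)\le t^2D$. Letting $t\to0$ yields $\lambda D\le2$. Thus $\lambda_c(p,B)\le2/(q\log B-C)$ for large $B$, which completes the proof.
\end{proof}

\end{document}
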